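\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\gap}{gap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
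\newcommand{\cZ}{\mathcal{Z}}

\title{On non-asymptotic convergence of the semidefinite central path:\\ Upper and lower bounds for every number of constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the distance between the central path of a semidefinite optimization problem and its limit point at every value $\mu\in(0,1]$ of the path parameter, with no hidden dependence on the data. Suppose that there are $m$ affine constraints, that the matrices have order $n$, and that the data are integers of bitsize $\tau$. Put $N=\binom{n+1}{2}$. We prove that the distance is at most $K\mu^{1/\gamma}$, where $\gamma=2^{\min\{m,N-m,n-1\}-1}$, $\log K\le\tau n^{O(1)}\varphi$, and $\varphi$ is the degree of the generic central curve. The exponent is optimal for every $(m,n)$. For all large $n$ and every $m$, the least admissible constant satisfies $\log K=\tau\binom{N}{m}^{\Theta(1)}$. It satisfies $\log K=\tau\varphi^{1+o(1)}$ when $m\to\infty$ and $m=n^{o(1)}$. The lower bounds on $K$ come from strictly complementary problems. These results improve a theorem of Basu and Mohammad-Nezhad, which has $\gamma=2^{O(m+n^2)}$, leaves the constant unspecified, and applies to sufficiently small $\mu$.
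\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is about the distance between the central path of a semidefinite optimization (SDO) problem and its limit point. De Klerk~\cite[Page~59]{Kl02} asked for the order at which this distance tends to zero. An algorithm stops at a positive value of the path parameter $\mu$, and so we study a sharper question.

\begin{problem}\label{prob}
Find the best bound on the distance to the limit point that holds for all $\mu\in(0,1]$ and depends only on $\mu$, the dimensions, and the bitsize of the data.
\end{problem}

We write $\Sym^n$ for the real symmetric matrices of order $n$, with $\langle X,S\rangle=\tr(XS)$, and we put $N=\dim\Sym^n=\binom{n+1}{2}$. Data $A^1,\dots,A^m,C\in\Sym^n$ and $b\in\R^m$ define the primal-dual pair
\begin{align*}
(\mathrm P)\qquad&\min\big\{\langle C,X\rangle \mid \langle A^i,X\rangle=b_i,\ i=1,\dots,m,\ X\succeq0\big\},\\
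(\mathrm D)\qquad&\max\Big\{b^Ty \mid S=C-\sum_{i=1}^m y_iA^i\succeq0\Big\}.
\end{align*}
A \emph{problem with parameters $(m,n,\tau)$} is a pair that satisfies the following conditions.

\begin{assumption}\label{ass}
The matrices $A^i$ are linearly independent, $1\le m<N$, and both $(\mathrm P)$ and $(\mathrm D)$ have a positive definite feasible matrix. The entries of $A^i$, $b$ and $C$ are integers of absolute value at most $2^\tau$, where $\tau\ge4$ is an integer.
\end{assumption}

In the excluded case $m=N$, the primal feasible set is a single point. For each $\mu>0$ there is exactly one feasible triple $(X(\mu),y(\mu),S(\mu))$ with
\begin{equation}\label{eq:cp}
X(\mu)S(\mu)=\mu I .
\end{equation}
These triples form the \emph{central path}. It is analytic and semi-algebraic in $\mu$, and as $\mu\downarrow0$ it tends to an optimal solution $(X^{**},y^{**},S^{**})$~\cite{HKR02,Kl02}. We take this limit as the value of the path at $\mu=0$. The problem is \emph{strictly complementary} if $X^{**}+S^{**}\succ0$.

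\begin{notation}\label{not:main}
With $\|\cdot\|$ the Frobenius norm, we set
\[
\err(\mu)=\|X(\mu)-X^{**}\|+\|S(\mu)-S^{**}\|,
\]
\[
k=\min\{m,N-m\},\qquad \gamma=2^{\min\{k,\,n-1\}-1},\qquad \Delta=\binom Nm .
\]
We write $\varphi=\varphi(m,n)$ for the integer defined in Section~\ref{sec:algebra}. It is the degree of the Zariski closure of the primal central path of a generic problem~\cite{HST21}, and it satisfies $\varphi\le\min\{\Delta,n^k\}$.
\end{notation}

\paragraph{Contribution}
Basu and Mohammad-Nezhad~\cite[Theorem~1.1]{BM22} answered de Klerk's question. They proved that $\err(\mu)=O(\mu^{1/\gamma'})$ for sufficiently small $\mu$, with $\gamma'=2^{O(m+n^2)}$. Their theorem controls neither the implied constant nor the range of $\mu$. The next example shows that these can matter more than the exponent.

\begin{example}\label{ex:seed}
Let $M,s\ge2$ be integers. Let $T$ be the $s\times s$ matrix with $1$ on the diagonal, $-M$ on the superdiagonal, and $0$ elsewhere. One entry of $T^{-1}$ equals $M^{s-1}$, so the least eigenvalue $\epsilon$ of $T^TT$ lies in $(0,M^{2-2s}]$. The problem
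\[
\max\big\{y\mid \Diag(T^TT,0)-yI_{s+1}\succeq0\big\}
\]
has the unique solution $y^{**}=0$, $X^{**}=\Diag(0,\dots,0,1)$. It is strictly complementary, and $\err(\mu)=O(\mu)$. However, the duality gap gives $-(s+1)\mu\le y(\mu)<0$, and the first block of $X(\mu)$ has the eigenvalue $\mu/(\epsilon-y(\mu))$. Hence $\err(\mu)\ge1/(s+2)$ for all $\mu\ge\epsilon$. Since $\tr X(\mu)=1$, we also have $\err(\mu)\le2+(s+1)^2$ on $(0,1]$.
\end{example}

Our first theorem bounds the constant by the degree of the central curve. It holds on all of $[0,1]$, and it also bounds the length of every arc of the path there.

\begin{theorem}\label{thm:upper}
There is a number $K=K(m,n,\tau)$ with $\log K\le\tau n^{O(1)}\varphi$ such that every problem with parameters $(m,n,\tau)$ satisfies
\[
\|X(\mu)-X(\mu')\|+\|S(\mu)-S(\mu')\|\le K\big(\mu^{1/\gamma}-\mu'^{\,1/\gamma}\big),\qquad 0\le\mu'\le\mu\le1 .
\]
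In particular, $\err(\mu)\le K\mu^{1/\gamma}$ for all $\mu\in(0,1]$.
\end{theorem}

Our second theorem gives lower bounds for every number of constraints. Part~(a) shows that the exponent is optimal. Part~(b) is the main lower bound: the delay seen in Example~\ref{ex:seed} can last until $\log(1/\mu)$ is $\tau$ times a fixed power of $\Delta$.

\begin{theorem}\label{thm:lower}
Let $1\le m<N$ and $\tau\ge4$.
\begin{enumerate}
\item[(a)] Some problem with parameters $(m,n,\tau)$ has $\err(\mu)\ge\mu^{1/\gamma}/n^2$ for all $\mu>0$.
\item[(b)] If $n$ exceeds an absolute constant, then some strictly complementary problem with parameters $(m,n,\tau)$ has
\[
\frac1{2n}\le\err(\mu)\le n^9\qquad\text{for all }\mu\in[2^{-\tau\beta},1],
\]
where $\beta=\max\big\{\Delta^{c},\ (n/(12k^2))^{k-1}\big\}$ and $c=10^{-6}$.
\end{enumerate}
\end{theorem}

The upper estimate in (b) shows that the effect is not due to a central path of huge diameter. Together, the two theorems give the following answer to Problem~\ref{prob}.

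\begin{corollary}\label{cor:main}
Let $K^*$ be the least constant such that $\err(\mu)\le K^*\mu^{1/\gamma}$ on $(0,1]$ for all problems with parameters $(m,n,\tau)$. Let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] Uniformly in $m$ and $\tau$, we have $\log K^*=\tau\Delta^{\Theta(1)}$.
\item[(b)] If $k$ is fixed and $n\to\infty$, then $\log K^*=\tau n^{k+O(1)}$. If $k\to\infty$ and $k=n^{o(1)}$, then $\log K^*=\tau\varphi^{1+o(1)}$.
\item[(c)] For $0<\theta<1/(2n)$, let $\mu^*\le1$ be the largest number such that all these problems have $\err\le\theta$ on $(0,\mu^*]$. Then
\[
\log(1/\mu^*)=\Theta\big(\gamma\log(1/\theta)\big)+\tau\Delta^{\Theta(1)} .
\]
\end{enumerate}
\end{corollary}

For instance, $m=n$ gives $\gamma=2^{n-2}$ and $\log K^*=\tau2^{\Theta(n\log n)}$. Repeated squaring in $2\times2$ blocks, as in Khachiyan's example~\cite{PT21}, gives only $O(n)$ squarings and does not reach this size. Our main construction raises a small number to the $d$th power $q^2$ times in succession, in a matrix of order at most $d^4q$. It uses $O(q^2)$ variables, independently of $d$.

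\paragraph{Related work}
Under strict complementarity, Luo, Sturm and Zhang~\cite{LSZ98} proved $\err(\mu)=O(\mu)$, and Halick\'a~\cite{H02} proved analyticity at $\mu=0$. Da Cruz Neto, Ferreira and Monteiro~\cite{CFM05} treated a class of degenerate problems by rescaling the path with powers of $\mu$. We use the same device in Section~\ref{sec:exponent}. For general problems, the closest earlier result is the theorem of~\cite{BM22} quoted above. Its authors later bounded the ramification index of the path by $2^{O(m^2+n^2m+n^4)}$~\cite{BM24}. Mohammad-Nezhad, Sampourmahani and Terlaky~\cite{MST26} recently showed that a neighborhood of weighted central paths has a common ramification exponent.

The distance to the solution \emph{set} is a smaller quantity. It is $O(\mu^{2^{1-n}})$~\cite{MT20} by the error bound of Sturm~\cite{S00}; see~\cite{NLL26,SWW21} for further work on such bounds. Upper bounds on the size of solutions in terms of the bitsize appear in~\cite{EITT26,PK97}, and Pataki and Touzov~\cite{PT21} explain how large solutions arise.

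Several of our tools come from other subjects. Section~\ref{sec:relations} combines the dimension count behind Perron's theorem on algebraic dependence with Siegel's lemma; arithmetic forms of Perron's theorem are in~\cite{DKS13}. The midpoint property in Lemma~\ref{lem:levels} is that of Reznick's mediated sets~\cite{R89}. Proposition~\ref{prop:plateau} is in the spirit of the local exactness of semidefinite relaxations~\cite{CAPT22}. The lines through a layered grid in Lemma~\ref{lem:grid} are a familiar pattern from Strassen's degeneration of matrix multiplication~\cite{St87} and from lower bounds for distance preservers~\cite{CE06}.

\paragraph{Organization of the paper}
Section~\ref{sec:background} collects the algebraic tools and some facts about the central path. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} contains the constructions and proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:main}. Section~\ref{sec:conclusion} states what remains open.

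\begin{notation}
We write $\|\cdot\|_2$ for the spectral norm and $\|\cdot\|_*$ for the trace norm. For a polynomial $P$, $\|P\|_1$ is the sum of the absolute values of its coefficients. Logarithms are binary, and a dot denotes $d/d\mu$. Implied constants are absolute, except in estimates as $\mu\downarrow0$, where the problem is fixed.
\end{notation}

\section{Background}\label{sec:background}

\subsection{Algebraic tools}\label{sec:algebra}
A bounded semi-algebraic function of $\mu>0$ is given near $0$ by a convergent Puiseux series with nonnegative exponents, which may be differentiated termwise. The real convergent Puiseux series form an ordered field; see~\cite{BPR06,F01}. We also use two standard results.

\begin{proposition}[Siegel's lemma, {\cite[Section~2.9]{BG06}}]\label{prop:siegel}
A homogeneous system of at most $u/2$ linear equations in $u$ unknowns, with integer coefficients of absolute value at most $a\ge1$, has a nonzero integer solution with entries of absolute value at most $ua$.
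\end{proposition}

\begin{proposition}[Chardin~\cite{C89}]\label{prop:chardin}
Let $V$ be an irreducible complex affine variety of dimension $r$. The restrictions to $V$ of the polynomials of degree at most $D$ form a space of dimension at most $\deg(V)\binom{D+r}{r}$.
\end{proposition}

Let $\cM$ and $\cK$ be spaces of complex symmetric matrices of order $n$, of dimensions $m+1$ and $N-m$. Consider the pairs
\begin{equation}\label{eq:pairs}
([S],[X])\in\mathbb P\cM\times\mathbb P\cK\quad\text{such that $XS$ is a nonzero multiple of $I$.}
\end{equation}
We define $\varphi$ as the number of these pairs for generic $\cM$ and $\cK$. If $\cM$ contains an invertible matrix, let $\cM^{-1}$ be the Zariski closure of the set of inverses of its invertible elements. It is an irreducible cone of dimension $m+1$.

\begin{lemma}\label{lem:degree}
We have $\deg(\cM^{-1})\le\varphi\le\min\{\Delta,n^k\}$.
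\end{lemma}

\begin{proof}
The pairs~\eqref{eq:pairs} are cut out by $N-1$ linear equations on the projectivized graph of inversion, which is a complex manifold of dimension $N-1$. Isolated solutions of such a square system persist under perturbation, so there are at most $\varphi$ of them for any $\cM$ and $\cK$. For a given $\cM$ and generic $\cK$, their number is $\deg(\cM^{-1})$.

The condition $\adj S\in\cK$ consists of $m$ equations of degree $n-1$ on $\mathbb P\cM$, so B\'ezout's theorem gives $\varphi\le n^m$. Exchanging $X$ and $S$ gives $\varphi\le n^{N-1-m}$. Finally, the pairs are isolated solutions in $\mathbb P^m\times\mathbb P^{N-1-m}$ of the bilinear equations which say that $XS$ is scalar. They remain isolated for $N-1$ generic combinations of these equations. The bihomogeneous B\'ezout theorem gives $\varphi\le\binom{N-1}{m}\le\Delta$.
\end{proof}

\begin{lemma}\label{lem:roots}
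Let $\zeta$ be real analytic on $(0,\infty)$. Suppose that $P(\mu,\zeta(\mu))=0$ for all $\mu>0$, where $0\ne P\in\Z[\mu,T]$, and let $\cH\ge2^{\deg P}\|P\|_1$.
\begin{enumerate}
\item[(a)] If $a\in\R$ and $\mu^a\zeta(\mu)$ has a finite limit $\lambda$ as $\mu\downarrow0$, then $|\lambda|\le\cH$.
\item[(b)] We have $|\zeta(1)|\le\cH$.
\item[(c)] Either $\zeta$ vanishes identically, or it has no zero in $(0,1/\cH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy's bound, the nonzero roots of a nonzero univariate integer polynomial $f$ have absolute values in $[1/\|f\|_1,\|f\|_1]$. Write $P=\sum p_{ij}\mu^iT^j$, so that $\sum p_{ij}\mu^{i-aj}(\mu^a\zeta)^j=0$. Divide by the least power $\mu^{i-aj}$ that occurs, and let $\mu\downarrow0$. The surviving terms have distinct $j$, so $|\lambda|\le\|P\|_1$. This proves (a). The same argument for $\zeta(1+\mu)$ and $P(1+\mu,T)$, with $a=0$, proves (b). If $\zeta\not\equiv0$, then by analyticity we may divide $P$ by the largest power of $T$ that divides it. The zeros of $\zeta$ are then roots of $P(\mu,0)\ne0$, which proves (c).
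\end{proof}

\subsection{Optimality and strict feasibility}
Let $\cL$ be the span of the $A^i$. The affine constraints say that $S\in C+\cL$ and that $X$ lies in a translate of $\cL^\perp$. Let $\gap(y)$ be the optimal value minus $b^Ty$. Feasible points satisfy $\langle X,S\rangle=\langle C,X\rangle-b^Ty$. Hence, for every dual feasible $(y,S)$,
\begin{equation}\label{eq:gap}
\gap(y(\mu))\le n\mu,\qquad \langle X(\mu),S\rangle\le n\mu+\gap(y).
\end{equation}

\begin{lemma}\label{lem:slater}
If the $A^i$ are linearly independent and $(\mathrm D)$ has a unique optimal solution, then $(\mathrm P)$ has a positive definite feasible matrix.
\end{lemma}

\begin{proof}
Otherwise, separation gives $0\ne D\succeq0$ with $\langle D,X\rangle\le0$ on the primal affine space. Then $D=-\sum h_iA^i$ with $b^Th\ge0$. Adding $(h,D)$ to the dual optimal solution gives a second one.
\end{proof}

The next lemma lets us enlarge an example to prescribed dimensions.

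\begin{lemma}\label{lem:pad}
Consider a problem with parameters $(m_0,n_0,\tau)$, put $N_0=\binom{n_0+1}{2}$, and suppose that $0\le m-m_0\le N-N_0$. Then there is a problem with parameters $(m,n,\tau)$ whose function $\err(\mu)$ exceeds the original one by an amount in $[0,2n\mu]$. It is strictly complementary if the original problem is.
\end{lemma}

\begin{proof}
Border the $A^i$ with zeros and replace $C$ by $\Diag(C,I)$. Select $m-m_0$ of the $N-N_0$ new positions $(i,j)$ with $i\le j$. At each of them impose $X_{ii}=1$ if $i=j$, and $2X_{ij}=0$ otherwise. Let $D$ be diagonal, with entry $1$ at the selected new diagonal positions and $\mu$ at the others. Then $\Diag(X(\mu),D)$ and $\Diag(S(\mu),\mu D^{-1})$ are feasible and satisfy~\eqref{eq:cp}, so they form the new central path.
\end{proof}

\subsection{Size and speed of the central path}
The following estimates are classical, and they hold for real data.

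\begin{lemma}\label{lem:speed}
For $\mu>0$, the matrices $X^{-1/2}(\mu\dot X)X^{-1/2}$ and $S^{-1/2}(\mu\dot S)S^{-1/2}$ have norm at most $\sqrt n$. For $0<\mu\le1$, we have $X(\mu)\preceq2nX(1)$ and $S(\mu)\preceq2nS(1)$.
\end{lemma}

\begin{proof}
Differentiating $S=\mu X^{-1}$ shows that the two matrices sum to $I$. Their inner product is $\mu\langle\dot X,\dot S\rangle=0$, which gives the first claim. Next, $\langle X(\mu)-X(1),S(\mu)-S(1)\rangle=0$ gives
\[
\langle X(\mu),X(1)^{-1}\rangle+\langle S(\mu),S(1)^{-1}\rangle=n(1+\mu)\le2n,
\]
and the second claim follows.
\end{proof}

\section{An effective bound on the distance to the limit point}\label{sec:upper}
Let $z$ be an entry of $X$ or $S$. We first show that $\mu^{1-1/\gamma}\dot z$ has a finite limit at $0$. We then use integer polynomial relations to bound this limit and to find an interval on which the function is monotone.

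\subsection{The exponent}\label{sec:exponent}
In this subsection the data may be real. For invertible $G$, the substitution $(X,S)\mapsto(GXG^T,G^{-T}SG^{-1})$ maps the central path to that of an equivalent problem. We call this a change of basis.

\begin{lemma}\label{lem:normal}
After a change of basis, there are rationals $0\le w_1\le\dots\le w_n\le1$ and a matrix $\bar X\succ0$ with the following property. If $w_{ij}=(w_i+w_j)/2$ and $\bar S=\bar X^{-1}$, then as $\mu\downarrow0$,
\begin{equation}\label{eq:normal}
X_{ij}(\mu)=\mu^{w_{ij}}\big(\bar X_{ij}+o(1)\big),\qquad S_{ij}(\mu)=\mu^{1-w_{ij}}\big(\bar S_{ij}+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply symmetric Gaussian elimination to $X$ over the ordered field of Puiseux series, always pivoting on a largest diagonal entry. After a permutation this gives $X=UDU^T$. Here $U$ is unit lower triangular with $|U_{ij}|\le1$, and $D=\Diag(d_1,\dots,d_n)$ with $d_1\ge\dots\ge d_n>0$. After changing basis by $U(0)^{-1}$, we may assume that $U\to I$. Let $w_i$ be the order of $d_i$ in $\mu$.

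The matrix $\Omega=U^{-1}\mu\dot U$ is strictly lower triangular. Since $UD^{1/2}$ equals $X^{1/2}$ times an orthogonal matrix, Lemma~\ref{lem:speed} shows that
\[
(UD^{1/2})^{-1}(\mu\dot X)(UD^{1/2})^{-T}=D^{-1/2}\big(\Omega D+\mu\dot D+D\Omega^T\big)D^{-1/2}
\]
is bounded. Thus $\Omega_{ij}=O(\mu^{(w_i-w_j)/2})$ for $i>j$. For such $i$ and $j$ we have $\mu\dot U_{ij}=\sum_{l=j+1}^iU_{il}\Omega_{lj}$. Moreover, $U_{ij}$ has the same order as $\mu\dot U_{ij}$, because it has no constant term. Induction on $i-j$ gives $U_{ij}=O(\mu^{(w_i-w_j)/2})$.

Put $W=\Diag(w_1,\dots,w_n)$. The matrix $\mu^{-W/2}U\mu^{W/2}$ is bounded, so it converges to a unit lower triangular matrix. Also, $\mu^{-W}D$ converges to a positive diagonal matrix. Hence $\mu^{-W/2}X\mu^{-W/2}$ has a positive definite limit $\bar X$, and~\eqref{eq:normal} follows from $S=\mu X^{-1}$. The boundedness of $X_{ii}$ and $S_{ii}$ gives $0\le w_i\le1$.
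\end{proof}

\begin{lemma}\label{lem:levels}
There is a positive integer $q\le\gamma$ such that every $qw_i$ is an integer.
\end{lemma}

\begin{proof}
Call the distinct values of the $w_i$ \emph{levels}, and let $r$ be the number of levels in $(0,1)$. If $r=0$, take $q=1$. Assume that $r\ge1$. Write the Puiseux expansions as $X=\sum X_\alpha\mu^\alpha$ and $S=\sum S_\alpha\mu^\alpha$. The affine constraints give $X_\alpha\in\cL^\perp$ and $S_\alpha\in\cL$ for $\alpha>0$. By~\eqref{eq:normal}, each level $w\in(0,1)$ satisfies
\[
0=\langle X_w,S_{1-w}\rangle=\sum_{w_{ij}=w}\bar X_{ij}\bar S_{ij}.
\]
The terms with $w_i=w_j=w$ add up to the inner product of two positive definite matrices, so there must be other terms. Therefore $w$ is the midpoint of two distinct levels.

It follows that the least level is $0$ and the greatest is $1$, so $r+2\le n$. The $r+1$ matrices $S_{1-w}\in\cL$, for the levels $w<1$, are linearly independent. Indeed, the $i$th diagonal entry of $S_{1-w}$ is positive if $w_i=w$ and zero if $w_i<w$. Likewise, the $r+1$ matrices $X_w\in\cL^\perp$, for the levels $w>0$, are independent. Thus $r+1\le k$, and so $2^r\le\gamma$.

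Choose one midpoint relation for each level in $(0,1)$. The vector $\omega$ of these levels then satisfies $(2I-P)\omega\in\Z^r$ for a $0/1$ matrix $P$. The matrix $P/2$ describes the random walk that moves from a level to either of its two chosen levels and stops at $0$ or $1$. This walk can descend to $0$ from every level in $(0,1)$, so the spectral radius of $P/2$ is less than $1$. Consequently the integer
\[
q=\det(2I-P)=2^r\exp\Big(-\sum_{j\ge1}\frac{\tr\big((P/2)^j\big)}{j}\Big)
\]
lies in $[1,2^r]$. Cramer's rule gives $q\omega\in\Z^r$.
\end{proof}

\begin{proposition}\label{prop:exponent}
For every entry $z$ of $X$ or $S$, the function $\mu^{1-1/\gamma}\dot z(\mu)$ has a finite limit as $\mu\downarrow0$.
\end{proposition}

\begin{proof}
It suffices to show that $X$ and $S$ are power series in $\mu^{1/q}$, with $q$ from Lemma~\ref{lem:levels}. This property does not depend on the basis. Let $\sigma$ be the automorphism of the complex convergent Puiseux series that multiplies the coefficient of $\mu^\alpha$ by $\exp(2\pi\mathrm iq\alpha)$. It fixes $\mu$, so $X^\sigma S^\sigma=\mu I$. For small $\mu>0$, the complex symmetric matrix $Y=X^\sigma-X$ and its conjugate $Y^*$ lie in $\cL^\perp\otimes\mathbb C$. Moreover,
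\[
S^\sigma-S=-\mu X^{-1}Y(X^\sigma)^{-1}\in\cL\otimes\mathbb C .
\]
Hence $\tr\big(Y^*X^{-1}Y(X^\sigma)^{-1}\big)=0$.

Multiply each of $X$, $X^\sigma$ and $Y$ on both sides by $\mu^{-W/2}$. This leaves the trace unchanged. By~\eqref{eq:normal}, the first two rescaled matrices tend to $\bar X$ and $\Sigma\bar X\Sigma$, where $\Sigma=\Diag((-1)^{qw_i})$. The Hermitian form $V\mapsto\tr(V^*\bar SV\Sigma\bar S\Sigma)$ is positive definite, and a sesquilinear form close to it vanishes on the diagonal only at $V=0$. Therefore $Y=0$ for small $\mu$. Thus $X^\sigma=X$ and $S^\sigma=S$, as required.
\end{proof}

\subsection{Integer relations along the central path}\label{sec:relations}
In this subsection we assume that $C\notin\cL$. We say that a function $\zeta$ on $(0,\infty)$ has \emph{size at most $s$} if $\zeta(\mu)=G_1(X(\mu))/G_0(X(\mu))$, where $G_0$ and $G_1$ are integer polynomials in the entries of $X$ such that
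\[
\deg G_i\le s,\qquad \|G_i\|_1\le2^{\tau s},\qquad G_0(X(\mu))\ne0\ \text{ for all }\mu>0 .
\]

\begin{lemma}\label{lem:size}
For every entry $z$ of $X$ or $S$, the functions $z$, $\dot z$ and $\gamma\mu\ddot z+(\gamma-1)\dot z$ have size $n^{O(1)}$.
\end{lemma}

\begin{proof}
By Cramer's rule, there is an integer matrix $\Lambda\in\cL^\perp$ of bitsize $\tau n^{O(1)}$ with $\langle\Lambda,C\rangle\ne0$. Put
\[
\mathsf S(v)=v_0C-\sum_{i=1}^mv_iA^i,\qquad M_1(X)=\langle\Lambda,C\rangle\det X,\qquad M_0(X)=\langle\Lambda,\adj X\rangle .
\]
Then
\begin{equation}\label{eq:mu}
M_1(X)/M_0(X)=1/v_0\qquad\text{whenever }X=\mathsf S(v)^{-1}\text{ and }v_0\ne0 .
\end{equation}
On the central path, $X=\mathsf S(v)^{-1}$ with $v=(1,y(\mu))/\mu$. So $\mu$ and the entries of $S=\mu X^{-1}$ have size $n^{O(1)}$. Differentiating, and using $\langle A^j,\dot X\rangle=0$, we obtain
\[
\dot X=\mu^{-2}X\Big(C-\sum_iu_iA^i\Big)X,\qquad\text{where}\quad \sum_i\langle A^j,XA^iX\rangle u_i=\langle A^j,XCX\rangle\ \text{ for all }j .
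\]
The matrix of this linear system is positive definite. By Cramer's rule, the entries of $\dot X$ have size $n^{O(1)}$, with a common denominator. The chain rule then shows that the derivative of a function of size $n^{O(1)}$ has size $n^{O(1)}$. We apply this twice and use $\gamma\le2^n$.
\end{proof}

\begin{proposition}\label{prop:relation}
If $\zeta$ has size $n^{O(1)}$, then there is a nonzero $P\in\Z[\mu,T]$ such that $P(\mu,\zeta(\mu))=0$ for all $\mu>0$, and
\[
\deg P\le n^{O(1)}\varphi,\qquad \log\|P\|_1\le\tau n^{O(1)}\varphi .
\]
\end{proposition}

\begin{proof}
Write $\zeta=G_1/G_0$, and let the integer $s=n^{O(1)}$ bound the sizes of $G_1/G_0$ and $M_1/M_0$. Put $F_i(X)=\langle A^i,X\rangle-b_i$. Let $\cM$ be the complex span of $C,A^1,\dots,A^m$, and set
\[
E=12s\varphi,\qquad D=2msE,\qquad D'=D+2sE .
\]
We look for integers $c_{\alpha ij}$, not all zero, such that
\begin{equation}\label{eq:ansatz}
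\sum_{|\alpha|\le D}\ \sum_{i,j=0}^Ec_{\alpha ij}\,F^\alpha M_1^iM_0^{E-i}G_1^jG_0^{E-j}=0\qquad\text{on }\cM^{-1},
\end{equation}
where $\alpha\in\Z_{\ge0}^m$. There are $u=(E+1)^2\binom{D+m}{m}$ unknowns, and each summand has degree at most $D'$. Substitute $X=\adj\mathsf S(v)/\det\mathsf S(v)$, multiply by $(\det\mathsf S(v))^{D'}$, and equate the coefficients in $v$ to zero. This turns~\eqref{eq:ansatz} into an equivalent linear system with integer coefficients of bitsize $\tau n^{O(1)}D'$.

By Proposition~\ref{prop:chardin} and Lemma~\ref{lem:degree}, the rank of this system is at most
\[
\varphi\binom{D'+m+1}{m+1}=\varphi(2sE+1)\binom{D'+m}{m}\le3\varphi(2sE+1)\binom{D+m}{m}\le\frac u2 .
\]
The first inequality uses $D'=(1+1/m)D$. Apply Proposition~\ref{prop:siegel} to a maximal independent set of equations. We obtain a nonzero polynomial
\[
Q(\Phi,\mu,T)=\sum c_{\alpha ij}\Phi^\alpha\mu^iT^j=\sum_\alpha P_\alpha(\mu,T)\Phi^\alpha
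\]
whose coefficients solve~\eqref{eq:ansatz}, with $\log\|Q\|_1\le\tau n^{O(1)}\varphi$. Choose $\alpha$ with $P_\alpha\ne0$ and $|\alpha|$ minimal.

Fix $\mu>0$ and $v_0=1/\mu$. The map $(v_1,\dots,v_m)\mapsto\Phi=F(\mathsf S(v)^{-1})$ sends $y(\mu)/\mu$ to $0$. Its Jacobian there is the positive definite matrix $(\langle A^j,XA^iX\rangle)_{ji}$. Near this point, therefore, $G_1/G_0$ is an analytic function $\hat\zeta(\Phi)$ with $\hat\zeta(0)=\zeta(\mu)$. By~\eqref{eq:mu} and~\eqref{eq:ansatz}, we have $Q(\Phi,\mu,\hat\zeta(\Phi))=0$ for all $\Phi$ near $0$. Since $|\alpha|$ is minimal, the Taylor coefficient of $\Phi^\alpha$ on the left side is $P_\alpha(\mu,\zeta(\mu))$. We may thus take $P=P_\alpha$.
\end{proof}

\subsection{The constant}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose first that $C\notin\cL$. Let $z$ be an entry of $X$ or $S$, and put $\psi=\gamma\mu\ddot z+(\gamma-1)\dot z$. By Lemma~\ref{lem:size} and Proposition~\ref{prop:relation}, Lemma~\ref{lem:roots} applies to $z$, $\dot z$ and $\psi$. We may use a single number $\cH=\cH(m,n,\tau)$, with $\log\cH\le\tau n^{O(1)}\varphi$. In particular, $\|X(1)\|,\|S(1)\|\le n\cH$. Lemma~\ref{lem:speed} then gives
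\begin{equation}\label{eq:crude}
|\mu\dot z(\mu)|\le2n^3\cH,\qquad0<\mu\le1 .
\end{equation}

By Proposition~\ref{prop:exponent}, the function $g(\mu)=\mu^{1-1/\gamma}\dot z(\mu)$ extends continuously to $[0,1]$. Lemma~\ref{lem:roots}(a) gives $|g(0)|\le\cH$. On $[1/\cH,1]$, inequality~\eqref{eq:crude} gives $|g|\le2n^3\cH^2$. Since $\dot g=\gamma^{-1}\mu^{-1/\gamma}\psi$, Lemma~\ref{lem:roots}(c) shows that $g$ is monotone on $[0,1/\cH]$. Hence $|g|\le2n^3\cH^2$ on all of $[0,1]$. Integrating $\dot z=\mu^{1/\gamma-1}g$ for every entry proves the theorem with $K=4n^4\gamma\cH^2$.

Now suppose that $C\in\cL$. Then $X(\mu)=X(1)$ and $S(\mu)=\mu S(1)$. Replace $C$ by a symmetric $0/1$ matrix outside $\cL$. The new problem satisfies Assumption~\ref{ass}, because $\cL$ contains $S(1)\succ0$. Let $(X',S')$ be its central path. We have $\langle X'(1),S(1)\rangle=\langle X(1),S(1)\rangle=n$. So $S(1)\preceq nS'(1)$, and $\|S(1)\|\le n^2\cH$. Since $\mu-\mu'\le\gamma(\mu^{1/\gamma}-\mu'^{\,1/\gamma})$, the same $K$ works.
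\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Optimality of the exponent}
We adapt the example in~\cite[Example~3.3]{Kl02}, see also~\cite{S00}, to an arbitrary number of constraints.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Put $r=\log\gamma$, $n_0=r+2$ and $N_0=\binom{n_0+1}{2}$. Consider matrices $S\succeq0$ indexed by $0,\dots,r+1$, and minimize $S_{r+1,r+1}$ subject to
\[
S_{00}=1,\qquad S_{0,j+1}=S_{jj},\quad j=1,\dots,r .
\]
We may also require any set of the remaining off-diagonal entries to vanish. This gives a problem in the form $(\mathrm D)$ with data in $\{0,\pm1\}$. Its number $m_0$ of variables can be any integer between $r+1$ and $N_0-r-1$. We take $m_0=\min\{m,N_0-r-1\}$.

If $S_{r+1,r+1}=0$, then $S_{rr},\dots,S_{11}$ vanish in turn. So the unique optimal matrix is $\Diag(1,0,\dots,0)$. Given $\mu>0$, define $S'$ by the constraints above, by
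\[
S'_{jj}=\frac{\mu^{2^{j-r-1}}}{r+1},\qquad j=1,\dots,r+1,
\]
and by zeros in the remaining off-diagonal entries. Since $\sum_{j=1}^r(S'_{jj})^2/S'_{j+1,j+1}=r/(r+1)<1$, we have $S'\succ0$. By Lemma~\ref{lem:slater}, Assumption~\ref{ass} holds. By~\eqref{eq:gap}, $\langle S(\mu)^{-1},S'\rangle\le n_0+1$, and so $S'\preceq(n_0+1)S(\mu)$. Therefore
\[
\err(\mu)\ge S_{11}(\mu)\ge\frac{\mu^{1/\gamma}}{(n_0-1)(n_0+1)}\ge\frac{\mu^{1/\gamma}}{n^2}.
\]
Since $n_0\le n$ and $r+1\le N-m$, Lemma~\ref{lem:pad} applies and completes the proof.
\end{proof}

\subsection{From fixed points to slow convergence}
From now on $n$ is larger than a suitable absolute constant, and $\rho=n^{-6}$. Let $\cZ$ be either $\Sym^p$ or its subspace of diagonal matrices. The dual variable will be $y=(z_0,Z)\in\R\times\cZ$, with the norm $|y|=|z_0|+\|Z\|_*$. Its coordinates are $z_0$ and the free entries $Z_{ij}$ with $i\le j$.

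Let $H(y)\in\Sym^\nu$ and $B(y)\in\R^{\nu\times p}$, where $\nu+p\le n/4$. Suppose that their entries are linear forms in these coordinates with coefficients in $\{0,\pm1\}$. Each such form is bounded by $n|y|$, so $\|H(y)\|,\|B(y)\|\le n^2|y|$. For $|y|\le\rho$ we may therefore define
\[
F(y)=B(y)^T\big(I+H(y)\big)^{-1}B(y).
\]
On this ball $\|(I+H)^{-1}\|_2\le2$. The derivative of $F$ in a direction $h$ thus has trace norm at most $4\|B(y)\|\,\|B(h)\|+4\|B(y)\|^2\|H(h)\|\le8n^4\rho|h|$. Consequently,
\begin{equation}\label{eq:lip}
\|F(y)-F(y')\|_*\le\tfrac13|y-y'|\qquad\text{for }|y|,|y'|\le\rho .
\end{equation}

\begin{definition}\label{def:chain}
Let each of $z_1,\dots,z_r$ be an off-diagonal entry of $Z$ or the difference of two diagonal entries of $Z$. The data above form a \emph{chain of length $r\ge1$ and degree $d\ge2$} if $F$ takes its values in $\cZ$, and if the conditions $|y|\le\rho$, $z_0>0$ and $Z=F(y)$ imply
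\[
0<z_t\le8z_{t-1}^d,\qquad t=1,\dots,r .
\]
The \emph{number of variables} of the chain is $m_0=1+\dim\cZ$.
\end{definition}

The first small number comes from Example~\ref{ex:seed}, with $M=2^{\lfloor\tau/2\rfloor-1}$ and $s=\lfloor n/4\rfloor-1$. The entries of $T^TT$ have absolute value at most $1+M^2\le2^\tau$. Since $M^2\ge2^{\tau/3}$ and $n$ is large, its least eigenvalue $\epsilon$ satisfies
\begin{equation}\label{eq:eps}
0<8\epsilon\le2^{-\tau n/15}\le\rho .
\end{equation}
To a chain we attach the following problem in the form $(\mathrm D)$, whose order $n_0$ is at most $n/2$:
\begin{equation}\label{eq:sdo}
\max\left\{z_0-\tr Z\ \middle|\ S[y]=\Diag\left(T^TT-z_0I,\ \begin{pmatrix}I+H(y)&B(y)\\B(y)^T&Z\end{pmatrix},\ z_r\right)\succeq0\right\}.
\end{equation}

\begin{proposition}\label{prop:plateau}
Problem~\eqref{eq:sdo} is a strictly complementary problem with parameters $(m_0,n_0,\tau)$. It satisfies
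\[
\frac1{2n}\le\err(\mu)\le5n^8\qquad\text{for }\ 2^{-\tau nd^r/15}\le\mu\le1 .
\]
\end{proposition}

\begin{proof}
\emph{The optimal solution.} By~\eqref{eq:lip} and $F(0)=0$, the map $Z\mapsto F(\epsilon,Z)$ is a contraction of the ball $\|Z\|_*\le\epsilon$ of $\cZ$ into itself. Let $Z^*$ be its fixed point and put $y^*=(\epsilon,Z^*)$, so that $|y^*|<\rho$. Let $\delta$ be the value of $z_r$ at $y^*$. At this point the chain property gives $0<8z_t\le(8z_{t-1})^d$. Hence
\[
0<\delta\le(8\epsilon)^{d^r}\le2^{-\tau nd^r/15}.
\]
Taking a Schur complement shows that $y^*$ is feasible.

Let $y$ be feasible with $|y|\le\rho$. Then $z_0\le\epsilon$ and $R=Z-F(y)\succeq0$. Since $Z-Z^*=R+F(y)-F(y^*)$ and $\|R\|_*=\tr R$, two applications of~\eqref{eq:lip} give
\begin{equation}\label{eq:sharp}
(\epsilon-z_0)+\tr(Z-Z^*)\ \ge\ (\epsilon-z_0)+\|R\|_*-\tfrac13|y-y^*|\ \ge\ \tfrac13|y-y^*| .
\end{equation}
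The two outer terms are positively homogeneous in $y-y^*$, and the feasible set is convex. So the inequality between them holds for all feasible $y$. Thus $y^*$ is the unique optimal solution, and the left side of~\eqref{eq:sharp} is $\gap(y)$.

\emph{Strict feasibility.} The form $z_r$ vanishes at $I$. It equals $1$ at some $E\in\cZ$ with $\|E\|_2=1$ and $\tr E\le1$. Put $\eta=n^{-7}$ and $y^\circ=\eta(-1,2I+E)$. Then $|y^\circ|\le\rho$, so $\|H(y^\circ)\|\le n^{-4}$ and $\|B(y^\circ)\|^2\le n^{-8}\le\eta/8$. Subtracting $\frac\eta2I$ from the middle block of $S[y^\circ]$ leaves diagonal blocks that dominate $\frac14I$ and $\frac\eta2I$. It follows that $S[y^\circ]\succeq\frac\eta2I$. The map $y\mapsto S[y]$ is injective, so Assumption~\ref{ass} follows from Lemma~\ref{lem:slater}.

\emph{The central path.} By~\eqref{eq:gap} and~\eqref{eq:sharp}, we have $|y(\mu)-y^*|\le3n_0\mu$, and so $\|S(\mu)-S^{**}\|\le3n^3\mu$. The eigenvalues of $S(\mu)$ that tend to zero are therefore $O(\mu)$. The corresponding eigenvalues of $X(\mu)=\mu S(\mu)^{-1}$ stay away from zero, which gives strict complementarity.

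The last diagonal entry of $X(\mu)$ is $\mu/z_r$, with $z_r$ evaluated at $y(\mu)$. It tends to $0$ because $\delta>0$. For $\mu\ge\delta$, however, it is at least
\[
\frac{\mu}{\delta+3n_0\mu}\ge\frac1{2n}.
\]
Finally, for $\mu\le1$, inequality~\eqref{eq:gap} gives $\frac\eta2\tr X(\mu)\le\langle X(\mu),S[y^\circ]\rangle\le n+1$. Hence $\err(\mu)\le4(n+1)n^7+3n^3\le5n^8$.
\end{proof}

\subsection{Two families of chains}
The first family spends only one variable on each power. It is efficient when $k$ is small.

\begin{lemma}\label{lem:paths}
If $r\ge1$, $d\ge3$ and $r(r+1)d\le n/4$, then there is a chain of length $r$ and degree $d$ with $r+2$ variables.
\end{lemma}

\begin{proof}
Let $Z=\Diag(Z_{00},\dots,Z_{rr})$, and put $z_t=Z_{tt}-Z_{00}$ for $t\ge1$. Let $J$ be the adjacency matrix of a path on $d-1$ vertices, and let $e_1,\dots,e_{d-1}$ be the standard basis. The matrix $H$ is block diagonal, with one block $-z_{j-1}J$ for each pair $(t,j)$ with $0\le t\le r$ and $1\le j\le r$. In the rows of block $(t,j)$, the only nonzero column of $B$ is column $t$. There it equals $z_{j-1}(e_1+e_{d-1})$ if $j=t$, and $z_{j-1}(e_1-e_{d-1})$ otherwise. Then $\nu+p\le r(r+1)d$, the matrix $F$ is diagonal, and
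\[
F_{tt}-F_{00}=4z_{t-1}^2\big((I-z_{t-1}J)^{-1}\big)_{1,d-1}=\frac{4z_{t-1}^d}{\det(I-z_{t-1}J)},\qquad t=1,\dots,r .
\]
For $|y|\le\rho$, the determinant is at least $(1-2\rho)^{d}\ge1/2$. The chain property follows by induction on $t$.
\end{proof}

In the second family, many powers share the same rows and columns. They appear as entries of a product $Y_d\cdots Y_1$. To obtain this product as a Schur complement, we need the Gram matrices $Y_j^TY_j$. Giving each of them its own variables would be too costly. We store only one sum of Gram matrices, and we subtract the unwanted terms wherever this sum is used.

\begin{lemma}\label{lem:grid}
If $q\ge1$, $d\ge2$ and $d^4q\le n/4$, then there is a chain of length $q^2$ and degree $d$ with at most $16q^2$ variables.
\end{lemma}

\begin{proof}
Rows and columns are numbered from $0$. Take $\cZ=\Sym^{5q}$, so that $m_0=1+\binom{5q+1}{2}\le16q^2$. Split $\xi\in\R^{5q}$ as $(\xi_1,\xi_2,\xi_3)\in\R^q\times\R^q\times\R^{3q}$, and let $W$ be the last $3q\times3q$ diagonal block of $Z$. Put $r=q^2$. List the pairs in $\{0,\dots,q-1\}^2$ as $(a_t,c_t)$, $t=1,\dots,r$, so that the \emph{slopes} $c_t-a_t$ are nondecreasing. Set $z_t=Z_{q+c_t,\,a_t}$.

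\emph{The layers.} For $0\le j\le d$, put $\pi_j(t)=da_t+j(c_t-a_t)\in[0,dq)$. For $1\le j\le d$, let $Y_j$ be the $dq\times dq$ matrix with entry $z_{t-1}$ at position $(\pi_j(t),\pi_{j-1}(t))$ for each $t$, and with zeros elsewhere. A position determines first the slope and then $a_t$, so these positions are distinct.

For $0\le i<d$, let $P_i\colon\R^{dq}\to\R^{3q}$ extract the coordinates in $[(i-1)q,(i+2)q)$, with zeros for those out of range. All slopes have absolute value less than $q$. So the rows of $Y_j$ with indices in $[iq,(i+1)q)$ form a matrix $Y_{j,i}P_i$, where $Y_{j,i}$ is the corresponding $q\times3q$ window of $Y_j$, completed by zeros.

Let $\kappa$ range over the pairs $(j,i)$ with $2\le j\le d-1$ and $0\le i<d$. Let $R$ be the matrix obtained by stacking all the $Y_\kappa$, and let $R_\kappa$ be $R$ with the block $Y_\kappa$ replaced by zero. Then
\begin{equation}\label{eq:share}
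R^TR-R_\kappa^TR_\kappa=Y_\kappa^TY_\kappa .
\end{equation}
If $d=2$, there are no such pairs and $R$ has no rows.

\emph{The matrices $H$ and $B$.} Let $x\in\R^\nu$ consist of vectors $x_1,\dots,x_{d-1}\in\R^{dq}$ and of vectors $u$ and $u_\kappa$ in $\R^{(d-2)dq}$. Thus
\[
\nu+p=d(d-1)q+d(d-1)^2(d-2)q+5q\le d^4q .
\]
Let $U\colon\R^q\to\R^{dq}$ send the $a$th basis vector to the $(da)$th. Write $x_0=U\xi_1$ and $x_d=U\xi_2$. Define $H$ and $B$ by
\begin{align*}
x^THx+2x^TB\xi={}&-2\sum_{j=1}^dx_j^TY_jx_{j-1}-2u^TR\xi_3\\
&+\sum_{\kappa=(j,i)}\Big((P_ix_{j-1})^TW(P_ix_{j-1})-2u_\kappa^TR_\kappa P_ix_{j-1}\Big).
\end{align*}
No term on the right is quadratic in $\xi$. Each nonzero entry of $H$ or $B$ is either some $-z_t$ or a sum of distinct entries of $W$, so the coefficients lie in $\{0,\pm1\}$.

\emph{The fixed point equation.} Suppose that $|y|\le\rho$, $z_0>0$ and $Z=F(y)$. We use the identity
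\[
-\xi^TF\xi=\min_x\big(\|x\|^2+x^THx+2x^TB\xi\big).
\]
Minimizing over $u$ contributes $-\|R\xi_3\|^2$, and $\xi_3$ occurs nowhere else. Hence $W=R^TR$. Now minimize over each $u_\kappa$. By~\eqref{eq:share}, the terms indexed by $\kappa$ add up to $\sum_{j=2}^{d-1}\|Y_jx_{j-1}\|^2$. The expression that remains to be minimized is
\[
\sum_{j=1}^{d-1}\|x_j-Y_jx_{j-1}\|^2-\|Y_1x_0\|^2-2x_d^TY_dx_{d-1}.
\]
Use $f_j=x_j-Y_jx_{j-1}$, $j=1,\dots,d-1$, as new variables. The last term becomes $-2x_d^TY_d\cdots Y_1x_0$ plus a bilinear form in $x_d$ and $f$. Minimizing over $f$ then contributes a quadratic form in $x_d$ alone. So the $(\xi_2,\xi_1)$ block of $F$ is $U^TY_d\cdots Y_1U$, and
\begin{equation}\label{eq:product}
z_t=(Y_d\cdots Y_1)_{dc_t,\,da_t},\qquad t=1,\dots,r .
\end{equation}

\emph{The chain property.} The right side of~\eqref{eq:product} is a sum over at most $n^{d-1}$ sequences of indices $da_t=i_0,i_1,\dots,i_d=dc_t$. The increments of each sequence have average $c_t-a_t$. The sequence with equal increments contributes $z_{t-1}^d$. Every other sequence has an increment larger than $c_t-a_t$. By our ordering of the slopes, the corresponding factor is either $0$ or some $z_l$ with $l\ge t$. Put $\sigma_t=\max_{t\le l\le r}|z_l|$. All factors are bounded by $\rho$, so
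\begin{equation}\label{eq:triangular}
|z_t-z_{t-1}^d|\le(n\rho)^{d-1}\sigma_t\le\sigma_t/3 .
\end{equation}
For $l>t$, this inequality with $l$ in place of $t$ gives $|z_l|\le(\rho+1/3)\sigma_t$. Therefore $\sigma_t=|z_t|$. If $z_{t-1}>0$, then~\eqref{eq:triangular} now forces $0<z_t\le\frac32z_{t-1}^d$. Induction on $t$ completes the proof.
\end{proof}

\subsection{Worst-case size of the constant}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
We treat the two terms in the definition of $\beta$ separately. For each term $\beta'$, we first find a strictly complementary problem with $m_0\le k$ and $n_0\le n/2$ such that $1/(2n)\le\err\le5n^8$ on $[2^{-\tau\beta'},1]$. If $\beta'\le n/15$, then Example~\ref{ex:seed} has these properties by~\eqref{eq:eps}.

Let $\beta'=\Delta^c$. If $k<10^4$, then $\beta'\le n^{2kc}\le n/15$. Otherwise put
\[
q=\big\lfloor\sqrt k/100\big\rfloor,\qquad d=\big\lfloor(25n/\sqrt k)^{1/4}\big\rfloor .
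\]
Then $16q^2\le k$ and $d^4q\le n/4$, and $d\ge2$ because $k\le n^2$. Moreover, $q^2\ge k/40000$ and $d^{16}\ge(d+1)^8\ge625n^2/k$. Since $\Delta=\binom Nk\le(3N/k)^k$, we obtain $d^{q^2}\ge\Delta^{1/640000}\ge\beta'$. Lemma~\ref{lem:grid} and Proposition~\ref{prop:plateau} give the required problem.

Let $\beta'=(n/(12k^2))^{k-1}$. If $k\le2$ or $n<12k^2$, then $\beta'\le n/15$. Otherwise put $r=k-2$ and $d=\lfloor n/(4k^2)\rfloor\ge3$. Then $r(r+1)d\le n/4$ and $nd^r/15\ge\beta'$. Lemma~\ref{lem:paths} and Proposition~\ref{prop:plateau} give the required problem.

It remains to reach the dimensions $(m,n)$. Since $n_0\le n/2$, we have $N_0=\binom{n_0+1}{2}\le N/2$. If $m\le N/2$, then $0\le m-m_0\le N-N_0$, and Lemma~\ref{lem:pad} finishes the proof.

If $m>N/2$, we first exchange the primal and the dual. In each of our problems, the variables can be read from $m_0$ entries of $S$: the first variable is $1-S_{11}$, and the others, if any, are entries of the block $Z$. Expressing the remaining entries through these gives $N_0-m_0$ independent equations for $C+\cL$. Their coefficients lie in $\{0,\pm1\}$, and their constant terms have absolute value at most $M^2$. After doubling, they have the form required in $(\mathrm P)$, with integer data bounded by $2^\tau$.

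Maximizing the dual objective is the same as minimizing $S_{11}+\tr Z$. This function is $\langle X_0,S\rangle$ for a diagonal $0/1$ matrix $X_0$, and $X_0$ satisfies the original primal equations. Take $X_0$ as the new cost matrix. The new primal affine space is $C+\cL$, and the new dual one is $X_0+\cL^\perp$. So the new central path is $(S(\mu),X(\mu))$, and $\err$ and strict complementarity are unchanged. Since $m_0\le N-m$, we have $0\le m-(N_0-m_0)\le N-N_0$. Lemma~\ref{lem:pad} again finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:upper}, and Theorem~\ref{thm:lower}(b) at $\mu=2^{-\tau\beta}$, give
\begin{equation}\label{eq:both}
\tau\beta/\gamma-\log(2n)\le\log K^*\le\tau n^{O(1)}\varphi .
\end{equation}
Put $j=\min\{k,n-1\}$. Then $\Delta\ge\binom Nj\ge(n/2)^j$, while $\gamma=2^{j-1}$. Hence $\gamma\le\Delta^{c/2}$ for large $n$. Since also $\Delta\ge n$ and $\varphi\le\Delta$, part (a) follows.

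For (b), use $\beta/\gamma\ge(n/(24k^2))^{k-1}$ and $\varphi\le n^k$ in~\eqref{eq:both}. This settles fixed $k\ge2$, and the case $k=1$ follows from (a). If $k\to\infty$ and $k=n^{o(1)}$, the same inequalities show that $\tau^{-1}\log K^*$ and $\varphi$ are both $n^{k(1+o(1))}$.

For (c), Theorem~\ref{thm:upper} gives $\log(1/\mu^*)\le\gamma\log(1/\theta)+\gamma\log K$. The two parts of Theorem~\ref{thm:lower} give $\log(1/\mu^*)\ge\gamma\log(1/\theta)-2\gamma\log n$ and $\log(1/\mu^*)\ge\tau\Delta^c$. Averaging these two lower bounds completes the proof.
\end{proof}

\section{Concluding remarks and future research}\label{sec:conclusion}
Corollary~\ref{cor:main}(c) separates the worst-case cost of approaching the limit point into two parts. Each further bit of accuracy requires $\log(1/\mu)$ to grow by about $\gamma$. There is also a fixed cost $\tau\Delta^{\Theta(1)}$, which an asymptotic rate does not detect and which strict complementarity does not remove. In problem~\eqref{eq:sdo}, the last diagonal entry of $X(\mu)$ is at least $1/(2n)$ and that of $S(\mu)$ is at most $2n\mu$ as long as $\mu\ge\delta$. In the limit, the first is zero and the second is positive. So the central path can suggest the wrong optimal partition over almost all of this range.

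\paragraph{The exact power of the degree}
We have determined the exponent $1/\gamma$ exactly. We have determined $\tau^{-1}\log K^*$ only up to a fixed power, except when $k=n^{o(1)}$, and we made no attempt to optimize $c$. The lower bounds for the exponent and for the constant also come from different problems. We do not know whether $\log K^*=\tau\varphi^{1+o(1)}$ whenever $k\to\infty$. A proof by our method would need chains with less overhead than those of Lemma~\ref{lem:grid}. A disproof would need a separation bound stronger than the one that the degree and the bitsize provide in Section~\ref{sec:relations}.

\end{document}
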